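\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\B{\mathbb{B}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Ngot{\mathfrak{N}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Int{\operatorname{int}}
\newcommand\I{\mathrm{i}}
\newcommand\wt{\widetilde}

\begin{document}

\begin{center}
{\bf\LARGE The Calabi-Yau problem for null curves\\[1mm] with point ends}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

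\vspace{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\quad
Let $M$ be an open Riemann surface of finite genus with at most countably many ends. We prove that $M$ admits a complete proper null holomorphic embedding into the ball of $\C^3$ if a Wiener type series diverges at each point end. For $n\ge 4$ we show that $M$ admits such an embedding into the ball of $\C^n$ if and only if it is Carath\'eodory complete. This characterization is false in $\C^3$, and our condition in that dimension is sharp up to a logarithm. We also find Cantor sets of Hausdorff dimension one, the least possible, whose complements are complete proper null curves in the ball of $\C^3$. The main new tool is a method of moving a point end by a holomorphic map all of whose critical points have even order.

\smallskip
\noindent{\bf Keywords}\quad Riemann surfaces, null holomorphic curves, minimal surfaces, complete immersions, proper immersions, analytic capacity.

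\smallskip
\noindent{\bf MSC (2020):}\quad 53A10; 30C85, 32F45, 32H02, 53C42.}
\end{quote}

\section{Introduction}\label{sec:intro}

A {\em null curve} is a holomorphic immersion $F=(F_1,\ldots,F_n)\colon M\to\C^n$, $n\ge3$, of an open Riemann surface such that $\sum_i (dF_i)^2=0$. It is {\em complete} if it maps every divergent path to a path of infinite length. In that case $\Re F$ is a complete conformal minimal immersion into $\R^n$. Nadirashvili \cite{Nad} found the first complete bounded minimal surface in $\R^3$, and Alarc\'on and L\'opez \cite{AL} found complete proper null curves of any topological type in convex domains of $\C^3$. The {\em conformal Calabi-Yau problem} asks which complex structures occur on such surfaces.

Alarc\'on and Forstneri\v c \cite[Theorem 1.1]{AF15} proved that every bordered Riemann surface admits a complete proper null embedding into the ball of $\C^3$. Other dimensions, convex domains and boundary continuity were treated in \cite{ADFL}, and finite symmetry groups in \cite{AF26}; see also the monograph \cite{AFL}. In this paper we allow infinitely many ends, including ends that are points.

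By He and Schramm \cite[Theorem 0.2]{HS}, an open Riemann surface of finite genus with at most countably many ends can be written as
\begin{equation}\label{eq:M}
M=R\setminus K,
\end{equation}
where $R$ is a compact Riemann surface and $K$ is a nonempty compact set with at most countably many components, each a smoothly bounded closed disc or a point. The latter are the {\em point ends}. The closest earlier work is \cite{AF21}. It provides complete bounded null embeddings, without properness in a ball, when there are no point ends. It also allows point ends which the discs screen off so thoroughly that they lie at infinite distance from the interior in a metric of $R$. The general case of point ends, raised by A.\ Ros, is left open there.

Let $\zeta$ be a point end and $z$ a local coordinate centred at $\zeta$. For large $j$ set $A_j=\{2^{-j-1}\le|z|\le2^{-j}\}$ and
\[
r_j=2^j\max\{\text{radius of a round disc in }A_j\cap K\},\qquad \gamma_j=2^j\gamma(A_j\cap K).
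\]
Here $\gamma$ is the analytic capacity, and $r_j=0$ if there is no such disc. Note that $r_j\le\min\{\gamma_j,1/4\}$. We consider the two conditions
\begin{align}
&\sum_j \frac{r_j}{\log(1/r_j)}=\infty, \label{eq:W3}\\
&\sum_j\gamma_j=\infty. \label{eq:W}
\end{align}
Terms with $r_j=0$ are omitted in \eqref{eq:W3}. Our first main result is the following.

\begin{theorem}\label{th:C3}
If \eqref{eq:W3} holds at every point end of a surface $M$ as in \eqref{eq:M}, then $M$ admits a complete proper null holomorphic embedding into the unit ball of $\C^3$.
\end{theorem}

For instance, one may remove from the punctured unit disc the closed discs of radii $2^{-j}/(10j)$ centred at $3\cdot2^{-j-2}$, $j\ge1$. Here the point end is reached along a straight segment.

Some condition at the point ends is needed. Recall that the Carath\'eodory pseudodistance $c_M(x,y)$ is the supremum of the Poincar\'e distances between $f(x)$ and $f(y)$ over all holomorphic maps $f$ from $M$ to the unit disc $\D$. We call $M$ {\em Carath\'eodory complete} if every $c_M$-Cauchy sequence converges in $M$. This is necessary for the existence of a proper holomorphic map to a ball. From dimension four on it is the only obstruction.

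\begin{theorem}\label{th:C4}
Let $M$ be an open Riemann surface of finite genus with at most countably many ends, written as in \eqref{eq:M}, and let $n\ge4$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $M$ admits a complete proper null holomorphic embedding into the unit ball of $\C^n$.
\item $M$ admits a proper holomorphic map into a ball of some complex Euclidean space.
\item $M$ is Carath\'eodory complete.
\item Condition \eqref{eq:W} holds at every point end.
\end{enumerate}
\end{theorem}

The series \eqref{eq:W} is the one in Melnikov's peak point criterion, and the equivalence of (c) and (d) for plane domains is known \cite{GG,Sel,Sib,Ed}. The new implication is (d)$\Rightarrow$(a). One would expect it to hold for $n=3$ as well, but it does not.

\begin{theorem}\label{th:counter}
There are Carath\'eodory complete circle domains $M_1,M_2\subset\D$, with countably many ends and with $0$ as the only point end, such that
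\[
\sum_j r_j=\infty\ \text{ for }M_1,\qquad \inf_{j\ge1}\gamma_j>0\ \text{ for }M_2,
\]
and neither domain admits a complete bounded null holomorphic immersion into $\C^3$.
\end{theorem}

Thus the condition $\sum_j r_j^p=\infty$ is sufficient in $\C^3$ for every $p>1$, since it implies \eqref{eq:W3}, but it is not sufficient for $p=1$. The second example shows that even positive capacity density cannot replace \eqref{eq:W3}.

We next turn to a class of surfaces with uncountably many ends. Forstneri\v c \cite{F23} found Cantor sets of positive area whose complements are complete bounded minimal surfaces and null curves; see Alarc\'on \cite{Al} for proper minimal surfaces of this kind. Problem 1.3 in \cite{F23} asks whether the area can be zero. A modification of his construction gives an affirmative answer, with the optimal dimension for null curves.

\begin{theorem}\label{th:Cantor}
Every compact Riemann surface $R$ contains a Cantor set $C$ of Hausdorff dimension one such that $R\setminus C$ admits a complete proper null holomorphic embedding into the unit ball of $\C^3$. No Cantor set of smaller dimension has this property.
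\end{theorem}

Taking real parts, and using the correspondence between null curves in $\C^3$ and Bryant surfaces as in \cite[\S1]{AF15}, we get the following.

\begin{corollary}
The surfaces in Theorems \ref{th:C3} and \ref{th:Cantor} are the conformal structures of complete bounded immersed minimal surfaces in $\R^3$, and of complete bounded immersed surfaces of constant mean curvature one in hyperbolic $3$-space. Every Carath\'eodory complete surface \eqref{eq:M} admits a complete bounded conformal minimal immersion into $\R^4$.
\end{corollary}

Here is the idea of the proofs. Suppose that $F$ is a null curve on a bordered surface $N\supset M$, and that $bN$ is intrinsically far away and is mapped close to the sphere. To treat a point end $\zeta$ we replace $F$ by $F\circ f$, where $f$ is a holomorphic map which is almost the identity away from $\zeta$ and carries $\zeta$ almost to $bN$. This is an interior analogue of the method of exposing boundary points of Forstneri\v c and Wold \cite{FW}, but $f$ has critical points. In $\C^4$ the resulting branch points can be removed by a small perturbation. In $\C^3$ this is possible only for those of even order. We construct maps $f$ with only such critical points in \S\ref{sec:moving} and prove Theorems \ref{th:C3}, \ref{th:C4} and \ref{th:Cantor} in \S\ref{sec:CY}. The same parity condition leads to Theorem \ref{th:counter} in \S\ref{sec:counter}.

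We do not obtain an exact criterion in $\C^3$, and the following also remains open.

\begin{problem}
Does every Carath\'eodory complete open Riemann surface of finite genus, with any number of ends, admit a complete proper null embedding into the ball of $\C^4$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

We write $\B$ for the open unit ball of $\C^n$, $D(c,\rho)$ for an open round disc, and $\|\cdot\|_{1,A}$ for the $\Cscr^1$ norm on $A$. A holomorphic function has {\em even branching} if it is constant or all zeros of its differential have even order.

\subsection{Null curves on bordered surfaces}
Let $N$ be a compact connected bordered Riemann surface with smooth boundary $bN$, contained in a larger surface. Holomorphic maps on $N$ are understood to be defined near $N$. A map $F$ is {\em nonflat} if $dF$ does not take values in a fixed complex line. Let $\Ngot(N)$ be the set of nonflat null curves $N\to\B$. Given a base point $x_0\in\Int N$, let $d_F(x)$ be the infimum of the lengths of $F\circ c$ over all paths $c$ in $N$ from $x_0$ to $x$. We use the following known results, valid for $n\ge3$.

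\smallskip\noindent{\bf (T1)} {\em Approximation} (\cite[Theorem 2.4]{AF14}, \cite[Lemma 3.5.4, Theorem 3.6.2]{AFL}; see also \cite[\S2]{F23}). Let $S$ be a proper subset of a Riemann surface, consisting of finitely many disjoint smoothly bounded compact domains and disjoint smooth arcs attached to them transversely at endpoints. A $\Cscr^1$ null curve on the domains extends over the arcs, with null derivative, so as to follow prescribed paths in $\C^n$ as closely as desired. The extension is a $\Cscr^1(S)$ limit of null embeddings of neighbourhoods of $S$.

\smallskip\noindent{\bf (T2)} {\em Intrinsic distances} (\cite[Lemma 4.1]{ADFL}, \cite[Lemma 7.3.1]{AFL}, stated for null curves in \cite[\S2]{F23}). For any $L>0$, a null curve on $N$ is a uniform limit on $N$ of null curves $G$ with $d_G>L$ on $bN$. Moreover, if $F$ is an immersion and $d_F>L$ on a compact set $E\subset N$, then $d_G>L$ on $E$ for all $G$ uniformly close to $F$ on $N$ \cite[\S2]{AF21}.

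\smallskip\noindent{\bf (T3)} {\em Exposing boundary points} \cite[Theorem 2.3]{FW}. Attach to $N$ finitely many disjoint smooth arcs, transversely at points $x_k\in bN$, and let $V_k$ be neighbourhoods of these arcs. There are arbitrarily small neighbourhoods $U_k\subset N$ of $x_k$ and a smooth embedding $\phi$ of $N$, holomorphic in $\Int N$, with these properties: $\phi(U_k)\subset V_k$, $\phi(x_k)$ is the free endpoint of the $k$-th arc, and $\phi$ is as close as desired to the identity in $\Cscr^1(N\setminus\bigcup_k U_k)$.

\smallskip\noindent{\bf (T4)} {\em The Riemann-Hilbert problem} (\cite[Theorem 3.4]{AF15}, \cite[Theorem 3.5]{ADFL}). Let $F\in\Ngot(N)$, let $I_i\subset bN$ be finitely many disjoint compact arcs, let $v_i$ be null vectors, and let $\mu\ge0$ be a continuous function on $bN$ supported on $\bigcup_i I_i$. Set $\varkappa(x,\xi)=F(x)+\mu(x)\xi v_i$ for $x\in I_i$, and $\varkappa(x,\xi)=F(x)$ for other $x\in bN$. Let $\rho$ be a retraction of a collar onto $bN$. Given $\eta>0$, there are an arbitrarily small neighbourhood $\Omega$ of $\bigcup_i I_i$ and a null curve $G$ on $N$ such that $\|G-F\|_{1,N\setminus\Omega}<\eta$ and
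\[
\dist(G(x),\varkappa(x,b\D))<\eta\ \text{ on }bN,\qquad \dist(G(x),\varkappa(\rho(x),\overline\D))<\eta\ \text{ on }\Omega.
\]

\smallskip
We also need the splitting lemma of Forstneri\v c \cite[Theorem 4.1]{F03} in the following case.

\smallskip\noindent{\bf (T5)} Let $N=A\cup B$, where $A\subset\Int N$ is a closed coordinate disc centred at $\zeta$ and $B$ is the complement of a smaller concentric open disc. Fix a neighbourhood of the annulus $A\cap B$. For every holomorphic map $h$ sufficiently close to the identity on it, there are injective holomorphic maps $\alpha$, $\beta$ on fixed neighbourhoods of $A$, $B$ such that $h\circ\alpha=\beta$ near $A\cap B$. They tend to the identity as $h$ does, and $\alpha$ can be chosen tangent to the identity at $\zeta$.

\subsection{Analytic capacity}
For compact $E\subset\C$, $\gamma(E)$ is the supremum of $|\lim_{z\to\infty}zf(z)|$ over holomorphic $f\colon\C\setminus E\to\overline\D$ vanishing at infinity. For other sets one takes the supremum over compact subsets.

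\smallskip\noindent{\bf (C1)} (Tolsa \cite{T03,T05,T14}.) Up to absolute constants, $\gamma(E)$ is the supremum of the masses of positive measures $\mu$ on $E$ such that $\mu(D(c,\rho))\le\rho$ for all discs and the Cauchy operator has norm at most one on $L^2(\mu)$. In particular, $\gamma$ is semiadditive. A bilipschitz map of $\C$ changes $\gamma$ by a factor controlled by its bilipschitz constant.

\smallskip\noindent{\bf (C2)} (Melnikov; see \cite[Theorem VIII.4.5]{Gam}.) If $X\subset\C$ is compact, $0\in X$ and $\sum_j2^j\gamma(A_j\setminus X)=\infty$, then some uniform limit $p$ on $X$ of rational functions with poles off $X$ satisfies $p(0)=1$ and $|p|<1$ on $X\setminus\{0\}$.

\smallskip\noindent{\bf (C3)} (See \cite[Theorem 1]{Ed}.) If $\Omega\subset\C$ is a domain, $0\in b\Omega$ and $\sum_j2^j\gamma(A_j\setminus\Omega)<\infty$, then some $c_\Omega$-Cauchy sequence converges to $0$.

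\smallskip
By (C1), condition \eqref{eq:W} does not depend on the coordinate. Neither does \eqref{eq:W3}. Indeed, a change of coordinate maps a disc in $A_j$ onto a set containing a disc of comparable radius in some $A_i$ with $|i-j|$ bounded.

\subsection{Truncations}
Let $M$ be as in \eqref{eq:M}, and assume that $K$ has at least one disc. This holds whenever \eqref{eq:W} is satisfied at all point ends. A {\em truncation} is a bordered surface obtained by removing from $R$ the interiors of finitely many, and at least one, of the discs in $K$. The interior of $K$ is the union of the interiors of its discs. Hence $bM$ is the union of the point ends and the boundaries of the discs, and $\overline M$ is the intersection of all truncations. By compactness, every neighbourhood of $\overline M$ contains a truncation.

\section{Moving a point end}\label{sec:moving}

In \S\ref{ss:peak} and \S\ref{ss:even} we work in a coordinate disc $\D$ centred at a point end, and we fix numbers $t,\epsilon\in(0,1)$ and $\delta>0$. We look for a rational function $g$, with no poles on a given compact set $X$ satisfying $\{0\}\cup\{\epsilon\le|z|\le1\}\subset X\subset\overline\D$, such that
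\begin{equation}\label{eq:g}
|g|<\delta\ \text{ on }\{\epsilon\le|z|\le1\},\qquad \dist(g,[0,t])<\epsilon\ \text{ on }X,\qquad |g(0)-t|<\epsilon.
\end{equation}

\subsection{Peak functions}\label{ss:peak}

\begin{lemma}\label{lem:peak}
If \eqref{eq:W} holds, then such $g$ exists for $X=\overline\D\setminus(\Int K\cap\{|z|<\epsilon\})$.
\end{lemma}

\begin{proof}
The measures in (C1) have no atoms, and their class is closed under restriction. Hence $\gamma(A_j\cap K)\le C\gamma(A_j\cap K')$ for some finite union $K'$ of discs of $K$, with an absolute constant $C$. A diffeomorphism $\Cscr^1$-close to the identity maps $A_j\cap K'$ into $\Int K\cap(A_{j-1}\cup A_j\cup A_{j+1})$. By (C1) we get $\sum_j2^j\gamma(A_j\setminus X)=\infty$.

Let $p$ be as in (C2). Let $\Psi$ map $\D$ conformally onto the inside of a thin ellipse with foci $0$ and $t$, with $\Psi(0)=0$ and $\Psi'(0)>0$. For large $m$ the function $\Psi\circ p^m$ satisfies \eqref{eq:g}. It is a uniform limit of rational functions with poles off $X$, because $\Psi$ is a uniform limit of polynomials on $\overline\D$.
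\end{proof}

\subsection{Peak functions with even branching}\label{ss:even}

\begin{lemma}\label{lem:even}
If \eqref{eq:W3} holds, there are finitely many discs $\Delta_\nu=D(c_\nu,\varrho_\nu|c_\nu|)$, with
\[
0<|c_\nu|\le\varrho_\nu\le 1/8\quad\text{and}\quad D(c_\nu,2\varrho_\nu|c_\nu|)\subset K,
\]
and a rational function $g$ satisfying \eqref{eq:g} for $X=\overline\D\setminus\bigcup_\nu\Delta_\nu$, such that $1+g'$ is the square of a rational function.
\end{lemma}

\begin{proof}
Let $\theta>0$ be a small parameter. The constants in $O(\cdot)$ depend only on $t$ and $\epsilon$.

\smallskip\noindent{\em Step 1: Choosing the discs.}
We claim that there are $c_\nu\ne0$ and $0<\varrho_\nu\le1/8$, $\nu=1,\ldots,2m$, such that $D(c_\nu,2\varrho_\nu|c_\nu|)\subset K$ and
\begin{equation}\label{eq:sep}
|c_1|\le\theta\varrho_1^3,\qquad |c_{\nu+1}|\le\theta\varrho_\nu^3\varrho_{\nu+1}^3|c_\nu|,\qquad \frac1\epsilon\le S:=\sum_{k=1}^m\varrho_{2k}\le\frac1\epsilon+1.
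\end{equation}
For each $j$ with $r_j>0$ let $z_j$ be the centre of a largest disc in $A_j\cap K$, and put
\[
s_j=r_j/2,\qquad \ell_j=3\log_2(1/s_j)+\log_2(2/\theta).
\]
Then $D(z_j,2s_j|z_j|)\subset K$ and $\sum_j s_j/\ell_j=\infty$. Discard the indices with $j<\ell_j$; they satisfy $s_j^3<2^{1-j}/\theta$, so the series still diverges. For the remaining indices we have $|z_j|\le\theta s_j^3$, and $|z_k|\le\theta s_j^3s_k^3|z_j|$ whenever $k-j\ge\ell_j+\ell_k$.

Take a large finite set of these indices. Select from it an index $j$ with the largest $s_j$, delete all $k$ with $|k-j|<\ell_j+\ell_k$, and repeat. The deleted indices with $|k-j|\le2\ell_j$ contribute at most $5s_j$ to $\sum_k s_k/\ell_k$. Any other deleted index satisfies
\[
s_k=s_j2^{-(\ell_k-\ell_j)/3}\le s_j2^{-(|k-j|-2\ell_j)/3},
\]
so together these contribute at most $10s_j$. Hence the sum of $s_j$ over the selected indices can be made larger than $2/\epsilon+1$. List them in increasing order, omit the first one if necessary, and stop when the sum over the even positions first reaches $1/\epsilon$. This proves the claim.

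\smallskip\noindent{\em Step 2: The square root of $1+g'$.}
Write $w_k=c_{2k-1}$, $p_k=c_{2k}$ and $a_k=t\varrho_{2k}/S$ for $1\le k\le m$, so that $\sum_{k=1}^m a_k=t$. Choose $\beta_k$ with $\beta_k^2=a_kp_k$, and set
\[
u_1=1,\qquad u_{k+1}=-\beta_k/p_k,\qquad Y_k=|u_kw_k|+|\beta_k|.
\]
With the convention $a_0=p_0=1$ we have $|u_k|^2=a_{k-1}/|p_{k-1}|$. Since $a_k\le1$ and $1/a_k=O(1/\varrho_{2k})$, \eqref{eq:sep} gives $|u_k|=O(\theta)|u_{k+1}|$ and $|\beta_{k+1}|=O(\theta)|\beta_k|$. Consequently,
\begin{equation}\label{eq:Y}
Y_k/|w_k|=O(\theta)|u_{k+1}|,\qquad Y_{k+1}=O(\theta)|\beta_k|.
\end{equation}
For parameters in the polydisc $\Pi=\{|x_k|,|y_k|\le2Y_k,\ 1\le k\le m\}\subset\C^{2m}$ put
\[
\sigma(z)=1+\sum_{k=1}^m\Big(\tau_k(z)+\frac{\beta_k}{z-p_k}\Big),\qquad \tau_k(z)=\frac{x_k}{z-w_k}+\frac{y_kw_k}{(z-w_k)^2}.
\]
We shall choose the parameters so that $\sigma^2$ has no residues. (At $p_k$ this is the familiar condition for a planar end in the spinor representation \cite{KS}. The poles $w_k$ serve to make these conditions solvable.)

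Split $\sigma=P_k+\tau_k+J_k$, where $P_k$ consists of the constant $1$ and the terms with poles at $w_i,p_i$ for $i<k$. Summing geometric series with the help of \eqref{eq:Y} we obtain, uniformly on $\Pi$,
\begin{equation}\label{eq:PJ}
\begin{aligned}
P_k(z)&=u_k(1+O(\theta)) &&\text{for }|z|\le2|w_k|,\\
J_k(z)&=(\beta_k/z)(1+O(\theta)) &&\text{for }|z|\ge|w_k|/2.
\end{aligned}
\end{equation}
In particular,
\[
\kappa_k:=\frac1{2\pi\I}\oint_{|z|=|w_k|}P_kJ_k\,dz=u_k\beta_k(1+O(\theta)).
\]
The square of a function holomorphic inside a circle has zero integral over it. So does the product of two functions that are holomorphic outside the circle and vanish at infinity. Therefore
\begin{align*}
\frac1{4\pi\I}\oint_{|z|=2|w_k|}\sigma^2dz&=\kappa_k+x_kP_k(w_k)+y_kw_kP_k'(w_k),\\
\frac1{4\pi\I}\oint_{|z|=|w_k|/2}\sigma^2dz&=\kappa_k-x_kJ_k(w_k)-y_kw_kJ_k'(w_k).
\end{align*}

Fix a point of $\Pi$, which determines all $P_k$, $J_k$, $\kappa_k$. Equate the two right hand sides to zero and regard them as a linear system for new unknowns $(\hat x_k,\hat y_k)$ in place of $(x_k,y_k)$. By \eqref{eq:PJ} and the Cauchy estimates, the system reads
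\begin{align*}
(1+O(\theta))\hat x_k+O(\theta)\hat y_k&=-\beta_k(1+O(\theta)),\\
(1+O(\theta))\hat x_k-(1+O(\theta))\hat y_k&=u_kw_k(1+O(\theta)).
\end{align*}
For small $\theta$ it has a unique solution, and $|\hat x_k|,|\hat y_k|\le2Y_k$. This defines a continuous map $\Pi\to\Pi$, which has a fixed point by Brouwer's theorem. At a fixed point all $2m$ integrals vanish. The $2m$ circles separate the poles from one another, so $\sigma^2$ has no residues. Let $g$ be the rational function with $g(\infty)=0$ and $1+g'=\sigma^2$.

\smallskip\noindent{\em Step 3: Estimates.}
The function $g$ is the sum of its principal parts. The one at $p_k$ is $a_kp_k/(p_k-z)$. The principal part of $\sigma^2$ at $w_k$ is
\[
\frac{y_k^2w_k^2}{(z-w_k)^4}+\frac{2x_ky_kw_k}{(z-w_k)^3}+\frac{x_k^2+2y_kw_k(P_k+J_k)(w_k)}{(z-w_k)^2}.
\]
By \eqref{eq:PJ}, its primitive vanishing at infinity is $O(Y_k^2|w_k|^{-1}\varrho_{2k-1}^{-3})$ outside $\Delta_{2k-1}$. By \eqref{eq:sep},
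\[
\frac{Y_k^2}{|w_k|}\le2a_{k-1}\Big|\frac{w_k}{p_{k-1}}\Big|+2a_k\Big|\frac{p_k}{w_k}\Big|\le2\theta\varrho_{2k-1}^3(a_{k-1}+a_k).
\]
Summing over $k$ gives
\[
g(z)=\sum_{k=1}^m\frac{a_kp_k}{p_k-z}+O(\theta)\qquad\text{for }z\notin\bigcup_\nu\Delta_\nu.
\]
Thus $g(0)=t+O(\theta)$, and $g(z)=O(\theta)$ for $z\in X$ with $|z|\ge|w_1|$. Now let $z\in X$ and $|w_{k+1}|\le|z|<|w_k|$, where $w_{m+1}=0$. The $i$-th term of the sum is $a_i(1+O(\theta))$ for $i<k$ and $a_iO(\theta)$ for $i>k$. The $k$-th term has modulus at most $a_k/\varrho_{2k}=t/S\le t\epsilon$. Hence \eqref{eq:g} holds for small $\theta$.
\end{proof}

\subsection{Passing to the surface}

\begin{proposition}\label{prop:move}
Let $N$ be a truncation, $\wt N\subsetneq R$ a connected open neighbourhood of $N$, and $\zeta$ a point end satisfying \eqref{eq:W}. Let $W\subset\Int N$ be a conformal disc containing $\zeta$ and another point $q$. Let $U$ and $Q$ be neighbourhoods of $\zeta$ and $q$, and let $\eta>0$. Then there are a truncation $N'\subset N$ and a holomorphic map $f\colon N'\to\wt N$ such that:
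\begin{enumerate}[\it i)]
\item for each $x\in N'$, either $f(x)$ is $\eta$-close to $x$, or $x\in U$ and $f(x)\in W$;
\item $f(\zeta)\in Q$.
\end{enumerate}
If $\zeta$ satisfies \eqref{eq:W3}, then $f$ can be chosen so that all zeros of $df$ have even order.
\end{proposition}

\begin{proof}
Identify $W$ with $\D$ so that $\zeta=0$ and $q=t\in(0,1)$. Choose $\epsilon>0$ with $t+5\epsilon<1$, $A:=\{|z|\le3\epsilon\}\subset U$ and $D(t,2\epsilon)\subset Q$. Put $B=N\setminus\{|z|<2\epsilon\}$. It suffices to construct $f$ on a neighbourhood of $\overline M$, close to the identity on $B$ and with values in $W$ on $\overline M\cap A$, since we can then pass to a truncation. Let $h(z)=z+g(z)$, with $g$ as in \eqref{eq:g} and $\delta$ small. Then $h$ is $\delta$-close to the identity on $\{\epsilon\le|z|\le1\}$, and $|h|<t+5\epsilon$ on $X\cap\{|z|\le4\epsilon\}$.

Assume first \eqref{eq:W3}, and take $g$ from Lemma \ref{lem:even}. By (T5) we have $h\circ\alpha=\beta$ near $A\cap B$. For small $\delta$ the Schwarz lemma gives $|\alpha(z)-z|\le|z|^2/20$ on $A$. If $\alpha(z)\in\Delta_\nu$, then $|z|\le4|c_\nu|$, and so
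\[
|\alpha(z)-z|<|c_\nu|^2\le\varrho_\nu|c_\nu|.
\]
Hence $z\in D(c_\nu,2\varrho_\nu|c_\nu|)\subset\Int K$. This shows that $\alpha(\overline M\cap A)\subset X$. Define $f=h\circ\alpha$ near $\overline M\cap A$ and $f=\beta$ near $B$. Since $h'$ is a square and $\alpha,\beta$ are injective, $f$ has all the required properties.

Under \eqref{eq:W} alone, take $g$ from Lemma \ref{lem:peak}, so that $\overline M\cap A\subset X$. Choose a holomorphic immersion $\pi\colon\wt N\to\C$ \cite{GN}. Solving an additive Cousin problem with bounds, we write $\pi\circ h-\pi=b-a$ near $A\cap B$. Here $a$ and $b$ are holomorphic near $A$ and $B$, respectively, and tend uniformly to zero with $\delta$. For $x$ near $\overline M\cap A$ let $f(x)$ be the unique point close to $h(x)$ with $\pi(f(x))=\pi(h(x))+a(x)$. For $x$ near $B$ let $f(x)$ be the unique point close to $x$ with $\pi(f(x))=\pi(x)+b(x)$. The points $h(x)$ stay in a compact subset of $W$ independent of $\delta$. So for small $\delta$ both definitions make sense and agree on the overlap, and {\it i)} and {\it ii)} hold.
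\end{proof}

\subsection{Removing branch points}
The next lemma uses the usual device of a period dominating spray (cf.\ \cite{AF14}).

\begin{lemma}\label{lem:branch}
Let $G\colon N\to\C^n$ be a nonflat holomorphic map of a compact bordered Riemann surface with $\sum_i(dG_i)^2=0$. Assume that $n=4$, or that $n=3$ and all zeros of $dG$ have even order. Then $G$ is a $\Cscr^1(N)$ limit of null curves $G_k$, and $d_{G_k}\to d_G$ uniformly on $N$.
\end{lemma}

\begin{proof}
We work on an open collar neighbourhood of $N$, on which all holomorphic line bundles are trivial. Identify $\C^4$ with the $2\times2$ matrices and $\C^3$ with the symmetric ones, so that the quadratic form becomes the determinant. The row space of $dG$ defines a holomorphic map to $\C\mathbb P^1$, which lifts to a map $w$ into $\C^2\setminus\{0\}$. Thus $dG=\vartheta\,vw^T$, where $\vartheta$ is a nowhere vanishing holomorphic $1$-form and $v$ is a holomorphic map to $\C^2$. If $n=3$, then $v$ is the product of $w$ and a function with even divisor. After changing $\vartheta$ we can then write $dG=\vartheta\,uu^T$.

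For $c\in\C^2$ set $\omega_c=\vartheta(v+c)w^T$ if $n=4$, and $\omega_c=\vartheta(u+c)(u+c)^T$ if $n=3$. These forms are null, $\omega_0=dG$, and $\omega_c$ has no zeros for almost every $c$.

Let $C_1,\ldots,C_l$ be a bouquet of loops onto which $N$ deformation retracts. We claim that the period vectors $(\oint_{C_i}\varphi\,\Xi\,dG)_{i}$, with $\varphi$ holomorphic and $\Xi\in\mathfrak{so}(n,\C)$, span $(\C^n)^l$. Suppose that $(e_1,\ldots,e_l)$ annihilates all of them under the standard bilinear product. Holomorphic functions are dense in the continuous functions on the bouquet. Hence $e_i\cdot\Xi\,dG=0$ on $C_i$, and therefore everywhere, for every $\Xi$. Since $\mathfrak{so}(n,\C)y=\{y':y'\cdot y=0\}$ for $y\ne0$, the vector $e_i$ is proportional to every nonzero value of $dG$. As $G$ is nonflat, $e_i=0$, which proves the claim.

Choose finitely many pairs $(\varphi_j,\Xi_j)$ whose period vectors form a basis. The implicit function theorem gives numbers $t_j(c)$, tending to $0$ with $c$, such that $\exp(\sum_jt_j(c)\varphi_j\Xi_j)\,\omega_c$ is exact. Its primitives, for generic $c\to0$, are the required null curves.

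Finally, $dG$ has finitely many zeros on $N$. Away from small discs around them the metrics induced by $G_k$ and $G$ have ratio tending to one, and crossing these discs costs arbitrarily little length. Hence $d_{G_k}\to d_G$ uniformly.
\end{proof}

\section{On the conformal Calabi-Yau problem}\label{sec:CY}

Let $M$ be as in \eqref{eq:M} and fix $x_0\in M$. The existence results follow by iterating the next lemma.

\begin{lemma}\label{lem:main}
Assume that $n=3$ and \eqref{eq:W3} holds at all point ends, or that $n=4$ and \eqref{eq:W} holds at all point ends. Let $N$ be a truncation, $F\in\Ngot(N)$, and $A\subset M$ a compact set. Given $0<\lambda<1$, $L>0$ and $\epsilon>0$, there are a truncation $N'\subset N$ and $G\in\Ngot(N')$ such that:
\begin{enumerate}[\rm (L1)]
\item $\|G-F\|_{1,A}<\epsilon$;
\item $|G|>|F|-\epsilon$ on $N'$;
\item $|G|>\lambda$ and $d_G>L$ on $bM$.
\end{enumerate}
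\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:C3} and \ref{th:C4} assuming Lemma \ref{lem:main}]
Let $n=3$ or $n=4$ be as in the lemma. By (T1) and a dilation, there is an embedding $F_0\in\Ngot(N_0)$ on some truncation $N_0$. Fix a smoothly bounded compact domain $E_0\subset M$ with $x_0\in\Int E_0$.

We construct inductively decreasing truncations $N_j$, embeddings $F_j\in\Ngot(N_j)$, smoothly bounded compact domains $E_j$ exhausting $M$, and numbers $\epsilon_j>0$ with $\epsilon_1<1/2$ and $\epsilon_{j+1}<\epsilon_j/2$, such that for $j\ge1$:
\begin{enumerate}[\rm (a$_j$)]
\item $\|F_j-F_{j-1}\|_{1,E_{j-1}}<\epsilon_j$;
\item $|F_j|>|F_{j-1}|-\epsilon_j$ on $\overline M$;
\item $|F_j|>1-2^{-j}$ and $d_{F_j}>j$ on $\overline M\setminus\Int E_j$;
\item every holomorphic map $G$ with $\|G-F_j\|_{1,E_j}\le2\epsilon_{j+1}$ is an embedding on $E_j$ and satisfies $|dG|\ge|dF_j|/2$ there.
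\end{enumerate}
Lemma \ref{lem:main} gives $N_j$ and $F_j$, which we make an embedding by (T1). By (L3) and continuity, (c$_j$) holds for every large enough $E_j$. We then choose $\epsilon_{j+1}$ so that (d$_j$) holds.

The limit $F=\lim_jF_j\colon M\to\C^n$ is an injective null curve, and $F(M)\subset\B$ by the maximum principle. Conditions (b$_k$) for $k>j$ and (c$_j$) give $|F|\ge1-2^{1-j}$ on $M\setminus E_j$. So $F\colon M\to\B$ is proper. A divergent path from $x_0$ reaches $bE_j$, and by (c$_j$) and (d$_j$) its image under $F$ has length at least $j/2$. So $F$ is complete. This proves Theorem \ref{th:C3}. It also proves (d)$\Rightarrow$(a) in Theorem \ref{th:C4}, using the inclusion $\C^4\subset\C^n$.

The implication (a)$\Rightarrow$(b) is trivial. Assume (b). Holomorphic maps do not increase the Carath\'eodory distance, and the ball is Carath\'eodory complete. By properness, every $c_M$-Cauchy sequence therefore stays in a compact subset of $M$. The set $K$ contains a disc, since countable compact sets are removable for bounded holomorphic functions. Meromorphic functions on $R$ with poles inside this disc are bounded on $M$ and separate its points. So the sequence has only one limit point, which proves (c).

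Finally, suppose that \eqref{eq:W} fails at a point end $\zeta$. As $\{\zeta\}$ is a component of $K$, there is a Jordan domain $W\ni\zeta$ in a coordinate disc with $bW\subset M$. Then $\Omega=W\cap M$ is a plane domain and $c_M\le c_\Omega$ on it. By (C3) some $c_M$-Cauchy sequence tends to $\zeta$. This proves (c)$\Rightarrow$(d).
\end{proof}

To prove Lemma \ref{lem:main} we need to push the boundary of a truncation towards the sphere with a pointwise lower bound. The following argument is that of \cite[\S4]{AF15}.

\begin{lemma}\label{lem:push}
Let $N$ be a compact bordered Riemann surface, $F\in\Ngot(N)$, $A\subset\Int N$ a compact set, $0<\lambda<1$ and $\epsilon>0$. There is $G\in\Ngot(N)$ with $\|G-F\|_{1,A}<\epsilon$, $|G|>|F|-\epsilon$ on $N$, and $|G|>\lambda$ on $bN$.
\end{lemma}

\begin{proof}
We may assume that $A$ has nonempty interior, so nonflatness is preserved by close approximation on $A$. After a small translation, $F\ne0$ on $bN$. Choose $s,s_1$ with $\max\{\lambda,\max_N|F|\}<s<s_1<1$, and let $\eta>0$ be small. Divide $bN$ by finitely many points $x_k$ into arcs $I_i$ on which $F/|F|$ is $\eta$-close to a unit vector $e_i$. Let $S_k$ be the segment from $F(x_k)$ to $s_1F(x_k)/|F(x_k)|$.

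Attach an arc to $N$ at each $x_k$ and extend $F$ over it so as to follow $S_k$. By (T1) and (T3) we get a null curve $F_0$ on $N$ with the following properties. It is $\eta$-close to $F$ in the $\Cscr^1$ norm outside small neighbourhoods $U_k$ of the points $x_k$, it maps $U_k$ into the $2\eta$-neighbourhood of $S_k$, and $|F_0(x_k)|>s$. For small enough $U_k$ it follows that
\[
|F|-3\eta<|F_0|<s_1+2\eta\ \text{ on }N,\qquad \dist(F_0,\C e_i)<3\eta\ \text{ on }I_i.
\]

The function $\mu=(\max\{s^2-|F_0|^2,0\})^{1/2}$ on $bN$ vanishes near each $x_k$. So it is supported on disjoint compact subarcs of the $I_i$. Choose unit null vectors $v_i$ which are Hermitian orthogonal to $e_i$. Then
\[
|F_0+\mu\xi v_i|^2=|F_0|^2+\mu^2|\xi|^2+O(\eta)\qquad\text{on }I_i,\ \text{ for }|\xi|\le1.
\]
Applying (T4) to $F_0$, with $\Omega$ small enough, we get a null curve $G$ which is close to $F$ on $A$ and satisfies $|G|^2\ge|F_0|^2-O(\eta)$ on $N$ and $s^2-O(\eta)\le|G|^2\le s_1^2+O(\eta)$ on $bN$. For small $\eta$ the maximum principle gives $G(N)\subset\B$, and $G$ is as required.
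\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We may assume that $x_0\in\Int A$. For $H\in\Ngot(N)$ consider the relatively open set
\[
\mathcal O(H)=\{x\in N:\ |H(x)|>\lambda,\ d_H(x)>L\}.
\]
We first treat one component of $K$.

\smallskip\noindent{\bf Claim.} {\em Let $Z$ be a component of $K$ and $E\subset\mathcal O(F)\cap\overline M$ a compact set. There are $N'$ and $G$ satisfying {\rm (L1)}, {\rm (L2)} and $E\cup bZ\subset\mathcal O(G)$.}

\smallskip\noindent{\em Step 1: The boundary curves.}
If $Z$ is a disc, we shrink $N$ so that $bZ\subset bN$; this does not decrease $d_F$. By (T2), after a uniformly small change of $F$ we have $E\subset\mathcal O(F)$ and $d_F>L_1$ on $E\cup bN$ for some $L_1>L$. The set $T=\{d_F\le L_1\}$ is compact in $\Int N$. Every path from $x_0$ to $E\cup bN$ has an initial piece in $T$ whose image under $F$ has length at least $L_1$.

Apply Lemma \ref{lem:push} with the compact set $A\cup T$ and a small enough error. The new curve, still called $F$, satisfies $E\cup bN\subset\mathcal O(F)$. The errors in (L1) and (L2) made so far are as small as we wish. This proves the claim unless $Z=\{\zeta\}$ is a point end with $\zeta\notin\mathcal O(F)$.

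\smallskip\noindent{\em Step 2: A point end.}
In the remaining case $\zeta\in\Int N\setminus(E\cup A)$. By the maximum principle for $|F|^2$, the component of $\{x\in N:|F(x)|>|F(\zeta)|-\epsilon/4\}$ containing $\zeta$ meets $bN$. So it contains a conformal disc $W\subset\Int N$ which contains $\zeta$ and a point $q\in\mathcal O(F)$. Let $Q\subset\mathcal O(F)$ be a compact neighbourhood of $q$. Let $U$ be a neighbourhood of $\zeta$, with closure disjoint from $E\cup A$, on which $|F|<|F(\zeta)|+\epsilon/4$.

Let $\wt N$ be a neighbourhood of $N$ on which $F$ is a null curve with values in $\B$. Since $d_F>L$ on $bN$, the distance from $x_0$ to $E\cup Q$ in the metric induced by $F$ on $\wt N$ is also larger than $L$.

Let $f\colon N'\to\wt N$ be given by Proposition \ref{prop:move} with small $\eta$, and put $G_0=F\circ f$. Then $G_0$ is close to $F$ on $E$, and in the $\Cscr^1$ norm on $A$. In particular it is nonflat. By the choice of $W$ and $U$ we have $|G_0|>|F|-\epsilon/2$ on $N'$. Also $|G_0|>\lambda$ on $E\cup\{\zeta\}$.

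A path in $N'$ from $x_0$ to $E\cup\{\zeta\}$ is mapped by $f$ to a path in $\wt N$ which starts $\eta$-close to $x_0$ and ends $\eta$-close to $E\cup Q$. Hence $d_{G_0}>L$ on $E\cup\{\zeta\}$ for small $\eta$. If $n=3$, the zeros of $dG_0$ have even order. Lemma \ref{lem:branch} now provides $G$, and the claim is proved.

\smallskip\noindent{\em Step 3: All components.}
Enumerate the components of $K$ as $Z_1,Z_2,\ldots$, and put $G^0=F$ and $E^0=\varnothing$. Given $G^{j-1}$ and $E^{j-1}$, apply the claim with $Z=Z_j$, $E=E^{j-1}$ and error $2^{-j}\epsilon$. This gives a curve $G^j$ on a smaller truncation. Let $E^j\subset\mathcal O(G^j)$ be a compact neighbourhood of $E^{j-1}\cup bZ_j$ in $\overline M$.

The relative interiors of the sets $E^j$ increase and cover the compact set $bM$. Hence $bM\subset E^j$ for some $j$, and $G=G^j$ satisfies (L1)--(L3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Cantor}]
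We follow the scheme of \cite{F23}, but cut the discs differently. We construct bordered surfaces $N_j\subset\Int N_{j+1}$, each the complement in $R$ of the interiors of finitely many disjoint smooth closed discs. We also construct embeddings $F_j\in\Ngot(N_j)$ with $|F_j|>1-2^{-j}$ and $d_{F_j}>j$ on $bN_j$. The first pair comes from Lemma \ref{lem:main} and (T1), applied to the complement of a disc.

Given $(N_j,F_j)$, put $\Sigma=\{1-2^{-j}<|z|<1\}\subset\C^3$. For small $\delta>0$, choose inside each removed disc $D$ a closed disc $D'$ whose boundary is parallel to $bD$ at distance $\delta$. Cut the annulus between them by transverse arcs into $O(1/\delta)$ quadrilaterals of diameter $O(\delta)$, with constants independent of $\delta$. Extend $F_j$ to each $D'$ as a small null disc in $\Sigma$, and to the arcs with values in the connected open set $\Sigma$.

By (T1) we can approximate this extension by a null curve on a neighbourhood of the union of $N_j$, the discs $D'$ and the arcs. Remove from each open quadrilateral the interior of a large smooth closed disc, and call the resulting surface $N_{j+1}$. If these discs are large enough, the new curve lies in $\Ngot(N_{j+1})$ and maps $N_{j+1}\setminus\Int N_j$ into $\Sigma$. Apply Lemma \ref{lem:main} to $M=\Int N_{j+1}$ with $A=N_j$, and then (T1). This gives $F_{j+1}$, as close as desired to $F_j$ on $N_j$ and with $|F_{j+1}|>1-2^{1-j}$ on $N_{j+1}\setminus N_j$.

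We take $\delta$ so small that every old disc contains at least two new ones, and the new discs satisfy $\sum(\operatorname{diam})^{1+1/j}<1/j$. Then $C=R\setminus\bigcup_jN_j$ is a Cantor set of dimension at most one. If the approximations are close enough, then, as before, $\lim_jF_j$ is a complete proper null embedding $R\setminus C\to\B$.

By Painlev\'e's theorem, a compact set of zero length is removable for bounded holomorphic functions. So $R\setminus C$ has no nonconstant bounded holomorphic function if $\dim C<1$. This shows that our set has dimension one, and proves the last assertion.
\end{proof}

\section{An obstruction in dimension three}\label{sec:counter}

Let $F$ be a null curve in $\C^3$ and put $f_\pm=F_1\pm\I F_2$. Then $df_+df_-=-(dF_3)^2$, and $df_+$, $df_-$ have no common zero. It follows that
\begin{equation}\label{eq:fpm}
f_+\text{ and }f_-\text{ have even branching, and }\ |dF|\le|df_+|+|df_-|.
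\end{equation}
We shall find clusters of arbitrarily many discs whose effect on a bounded function with even branching is no larger than that of three of them. By Hurwitz's theorem, even branching is preserved under locally uniform convergence of derivatives. We begin with a count of parameters.

\begin{lemma}\label{lem:rigid}
Let $P\subset\C$ be a finite set of numbers which are algebraically independent over $\Q$. Let $g$ be a nonconstant rational function whose poles are simple and lie in $P$. If $g$ has even branching on $\C\setminus(P\cup\{0\})$, then $\infty$ is not a critical point of $g$.
\end{lemma}

\begin{proof}
Let $d=\deg g$, and suppose that $g$ has $q\ge1$ critical points in $P\cup\{0,\infty\}$. Then $d\ge2$. The total ramification is $2d-2$, and every other critical point contributes at least $2$. So $g$ has at most $d-1+q/2$ critical values. They are finite, and there are at least two of them. Composing $g$ with an affine map, we may assume that they include $0$ and $1$. They then generate a field $\Bbbk$ of transcendence degree at most $d-3+q/2$ over $\Q$.

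Up to precomposition with M\"obius maps, there are only finitely many rational functions of degree $d$ with these critical values, since each is determined by its monodromy. Hence every cross-ratio of poles and critical points of $g$ has a finite orbit under $\mathrm{Aut}(\C/\Bbbk)$, and so is algebraic over $\Bbbk$.

On the other hand, the $d$ poles and the $q$ critical points above are distinct points of $P\cup\{0,\infty\}$. Their cross-ratios therefore generate a field of transcendence degree $d+q-3$. This gives $q\le q/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $\kappa\in\{0,1\}$ and $k\ge1$. There are real numbers $1\le p_1<\cdots<p_k$, with $p_{i+1}\ge4p_i$, such that the following holds for all small $r>0$. Put $D_i=\overline{D(p_i,rp_i^\kappa)}$. If $f$ is holomorphic with even branching on $\{r^2<|z|<r^{-2}\}\setminus\bigcup_iD_i$ and $|f|\le1$, then
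\[
\sum_{i=1}^k|a_i(f)|\le3,\qquad\text{where}\quad a_i(f)=\frac1{2\pi\I\, rp_i^\kappa}\oint f\,dz
\]
and the integral is taken over a small loop around $D_i$.
\end{lemma}

\begin{proof}
{\em Step 1: Rational functions.}
By induction on $l\le k$ we find algebraically independent $p_1,\ldots,p_l$ and a number $\delta_l>0$ with the following property. Suppose that
\[
g(z)=\sum_{i=1}^l\frac{a_ip_i^\kappa}{z-p_i}+e(z),\qquad |a_i|\le1,
\]
where $e$ is holomorphic with $|e'|\le\delta_l$ on $\{|z|<1/\delta_l\}$. Suppose also that $g$ has even branching on this disc away from $0,p_1,\ldots,p_l$. Then $|a_i|\ge1/k$ for at most one index $i$.

For $l=1$ there is nothing to prove. For the inductive step take $p_{l+1}=p$ large and transcendental over $\Q(p_1,\ldots,p_l)$, and put $\delta_{l+1}=p^{-3}$. For large $p$ the new term can be absorbed into $e$ in the inductive hypothesis. So at most one index $i\le l$ has $|a_i|\ge1/k$.

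Suppose that for a sequence $p\to\infty$ there are functions $g$ for which both $|a_{l+1}|\ge1/k$ and $|a_i|\ge1/k$ for some $i\le l$. Pass to a subsequence along which the coefficients converge, and denote the limits again by $a_i$. Then $g'$ converges to the derivative of the nonconstant function $\sum_{i\le l}a_ip_i^\kappa/(z-p_i)$. Lemma \ref{lem:rigid} applies to this function and gives $a:=\sum_{i\le l}a_ip_i^\kappa\ne0$.

Put $\rho=p^{1-\kappa/2}$. The functions $-\rho^2g'(\rho w)$ converge, locally uniformly off the poles of the limit, to
\[
\frac a{w^2}+\frac{a_{l+1}}{(w-1)^2}\quad\text{if }\kappa=0,\qquad\qquad \frac a{w^2}+a_{l+1}\quad\text{if }\kappa=1.
\]
Since $a\,a_{l+1}\ne0$, in both cases the limit has a simple zero in $\C$. This contradicts Hurwitz's theorem and completes the induction.

Taking $l=k$ and $e=0$, we see that $\sum_i|a_i|\le2$ whenever $|a_i|\le1$ and $\sum_ia_ip_i^\kappa/(z-p_i)$ has even branching away from $0,p_1,\ldots,p_k$.

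\smallskip\noindent{\em Step 2: Small discs.}
Let $f$ be as in the lemma. Then $|a_i(f)|\le1$. Cauchy's formula gives
\[
f'(z)=-r\sum_{i=1}^k\frac{a_i(f)p_i^\kappa}{(z-p_i)^2}+O(r^2)
\]
on compact subsets of $\C\setminus\{0,p_1,\ldots,p_k\}$, uniformly in $f$. If the lemma failed for a sequence $r\to0$, a subsequence of the functions $f'/r$ would converge to the derivative of a rational function contradicting Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
For each $\kappa$ and $k$ fix a number $r=r(k)\le1/(100k^2)$ as in Lemma \ref{lem:cluster}, so small that the discs $D_i$ lie in the annulus $\{4r^2<|z|<r^{-2}/4\}$. A {\em $k$-cluster} is the image of $D_1,\ldots,D_k$ under a map $z\mapsto c+\lambda z$, $\lambda>0$. We call the image of $\{r^2<|z|<r^{-2}\}$ its {\em annulus}.

Both domains are obtained by removing from $\D\setminus\{0\}$ a sequence of clusters tending to $0$. The annulus of each cluster will lie in $\D\setminus\{0\}$ and meet no other cluster. The removed discs $D$ will have centres $c_D$ with $\Re c_D>0$ and radii $\rho_D\le|c_D|/10$, with $\sum_D\rho_D<\infty$. Moreover, the domain will contain arbitrarily small circles centred at $0$.

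Let $f$ be holomorphic on such a domain, with $|f|\le1$. Let $a_D\rho_D$ be the coefficient of $(z-c_D)^{-1}$ in its Laurent series around $D$. Apply Cauchy's formula for $f'(x)$, where $-1/2\le x<0$. The integrals over small circles around $0$ tend to zero, so
\[
|f'(x)|\le C+C\sum_D\Big(\frac{|a_D|\rho_D}{|x-c_D|^2}+\frac{\rho_D^2}{|x-c_D|^3}\Big).
\]
Here and below $C$ denotes absolute constants. Since $|x-c_D|^2\ge x^2+|c_D|^2$, we get
\begin{equation}\label{eq:length}
\int_{-1/2}^0|f'(x)|\,dx\le C+C\sum_D\Big(|a_D|\frac{\rho_D}{|c_D|}+\frac{\rho_D^2}{|c_D|^2}\Big).
\end{equation}
If $f$ has even branching, then $\sum|a_D|\le3$ over each cluster by Lemma \ref{lem:cluster}.

\smallskip\noindent{\em The domain $M_1$.}
Take $\kappa=1$ and $c=0$. For each $k$ remove $m_k$ $k$-clusters, where $k^{-2}\le m_kr(k)\le2k^{-2}$, choosing the factors $\lambda$ so that all the annuli are disjoint. In a $k$-cluster we have $\rho_D/|c_D|=r(k)$. The sum in \eqref{eq:length} is thus at most
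\[
\sum_km_k\big(3r(k)+k\,r(k)^2\big)\le8\sum_kk^{-2}<\infty.
\]
Each removed disc contains a disc of half its radius lying in a single annulus $A_j$, and different discs give different $j$. Hence
\[
\sum_jr_j\ge C^{-1}\sum_kk\,m_kr(k)=\infty.
\]

\smallskip\noindent{\em The domain $M_2$.}
Take $\kappa=0$. For $j\ge1$ put $k=j^2$, $r=r(k)$ and $\ell=2^{-j}/10$. Take a square grid of $m^2$ points with spacing $\ell/m$, centred at $3\cdot2^{-j-2}$. At each grid point $c$ place a $k$-cluster whose discs have radius $\rho=\lambda r=\ell/(km^2)$. Choose $m$ so large that the outer radius $\lambda r^{-2}=\ell/(km^2r^3)$ of its annulus is less than $\ell/(4m)$. All these annuli lie in the interior of $A_j$.

The discs in $A_j$ contribute at most
\[
Cm^2\big(3\cdot2^j\rho+k\,4^j\rho^2\big)\le C/k=C/j^2
\]
to the sum in \eqref{eq:length}, which is therefore finite.

To bound $\gamma_j$ from below, consider $\varphi(z)=\sum_{D\subset A_j}\rho/(z-c_D)$ outside these discs. The cluster at the grid point nearest to $z$ contributes at most $1+kr\le2$ to $|\varphi(z)|$. The cluster at any other grid point $c$ contributes at most $2\ell m^{-2}|z-c|^{-1}$, and the sum of these terms is at most $C$. So $|\varphi|\le C$, while $z\varphi(z)\to\ell$ at infinity. Hence $\gamma_j\ge1/C$.

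\smallskip
Both domains satisfy \eqref{eq:W} at their only point end, so they are Carath\'eodory complete by Theorem \ref{th:C4}. On both, every bounded holomorphic function with even branching maps the divergent path $[-1/2,0)$ to a path of finite length. By \eqref{eq:fpm}, so does every bounded null curve in $\C^3$. No such curve is complete.
\end{proof}

\end{document}
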